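\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{thm}{Theorem}[section]
\renewcommand{\thethm}{\thesection.\Alph{thm}}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{exnonum}{Example}

\newcommand{\tdef}{\operatorname{def}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\Mbar}{\overline{\mathcal M}}

\begin{document}

\title[Quantum invertibility and small duals]{Quantum invertibility of the hyperplane class and manifolds with small dual}
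\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Biran and Jerby proved that if a projective manifold $X$ has small dual and $b_2(X)=1$, then the hyperplane class is invertible in the quantum cohomology of a hyperplane section. We remove the assumption on $b_2$. We also prove invertibility on $X$ itself and on its linear sections of codimension at most $\tdef(X)+1$, curves excepted. Conversely, $X$ has small dual whenever the inverse on a hyperplane section exists and has a simple pole in the Novikov variable. For $b_2(X)=1$ our range of codimensions is optimal over $\ZZ$. The inverse is built from cones of lines lying in singular hyperplane sections.
\end{abstract}

\maketitle

\section{Introduction and summary of the main results}\label{S:intro}

This paper concerns the quantum cohomology of projective manifolds with small dual. Let $X\subsetneq\CP^N$ be a connected projective manifold of complex dimension $n\ge2$. The hyperplanes tangent to $X$ form the dual variety $X^*$, and the \emph{defect} of $X$ is
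$$\tdef(X)=\operatorname{codim}_{\mathbb C}X^*-1 .$$
When it is positive, $X$ is said to have \emph{small dual}. See \cite{Ein1,Ein2,BFS,Tev} for the classical theory. We write $X_j$ for a transverse section of $X$ by a linear subspace of codimension $j$, so that $X_0=X$, and we put $\Sigma=X_1$. The hyperplane class of any of these manifolds is denoted by $h$.

Biran and Jerby \cite[Theorem~A]{BJ} showed that if $X$ has small dual and $b_2(X)=1$, then $h$ is invertible in the quantum cohomology of $\Sigma$. They identify $h$ with the Seidel element of a pencil of hyperplane sections. Their argument applies whenever $c_1^X$ is a positive multiple of $h$ on spherical classes, and in some further cases. In general the Seidel element has additional terms \cite[\S9]{BJ}. They also ask whether $h$ is invertible on $X$ itself \cite[\S10]{BJ}.

Bae, Kang and Kim \cite{BKK} later obtained a symplectic version of this theorem, for divisors whose complement has vanishing symplectic homology. They also deduce invertibility on the ambient manifold from the triviality of a fibered Dehn twist. Both results are in a monotone setting. Recently Fedorov \cite{Fed} used the theorem of Biran and Jerby to restrict manifolds with small dual in low codimension.

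To state our results, let $H^*(Y)$ denote the rational cohomology of a projective manifold $Y$. Its small quantum cohomology $(QH(Y),*)$ consists of the series
$$\sum_A\gamma_Aq^A,\qquad \gamma_A\in H^*(Y),\quad A\in H_2(Y;\ZZ)/\text{torsion},$$
having finitely many terms with $h(A)\le c$ for every $c$. Such a series is \emph{integral} if all the $\gamma_A$ are integral classes. It has a \emph{pole of order} $p$ if $\min\{h(A)\mid\gamma_A\neq0\}=-p$. Since $h$ is nilpotent for the cup product, a quantum inverse of $h$ always has a pole. The inverse found in \cite{BJ} has a simple one.

\begin{mainthm}\label{mt:inv}
Let $X$ be any non-linear projective manifold with $\tdef(X)=k>0$.
\begin{enumerate}
\item For $0\le j\le k$ the class $h$ is invertible in $QH(X_j)$, and its inverse has a simple pole.
\item Unless $X_{k+1}$ is a curve, $h$ is invertible in $QH(X_{k+1})$, and its inverse has a pole of order two.
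\end{enumerate}
In both cases the inverse is integral whenever the quantum product is defined over $\ZZ$, for instance when $b_2(X)=1$.
\end{mainthm}

The case $j=1$ is the theorem of Biran and Jerby with no hypothesis on $b_2$ or on $c_1$. The case $j=0$ answers their question. Linear spaces are left out only because their quantum cohomology is well known.

There is a converse, which also needs no hypothesis.

\begin{mainthm}\label{mt:conv}
A projective manifold $X$ has small dual if and only if $h$ has an inverse with a simple pole in $QH(\Sigma)$.
\end{mainthm}

In particular, the symplectic manifold $\Sigma$ determines the defect of $X$ (Corollary~\ref{c:symp}). When $b_2(X)=1$ we can drop the condition on the pole and show that the range in Theorem~\ref{mt:inv} is exact.

\begin{mainthm}\label{mt:sharp}
Let $X$ be non-linear, with $b_2(X)=1$, $n\ge3$ and $\tdef(X)=k\ge0$.
\begin{enumerate}
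\item For $2\le j\le n-1$, the class $h$ has an integral inverse in $QH(X_j)$ if and only if $j\le k+1$. In particular, $X$ has small dual if and only if $h$ has an integral inverse in $QH(X_2)$.
\item If $k=0$ and $h$ has an integral inverse in $QH(\Sigma)$, then $n$ is even and $c_1^X=(\frac n2+1)h$.
\end{enumerate}
\end{mainthm}

Here the assumption on $b_2$ cannot be removed, as we show in \S\ref{S:example}.

Theorem~\ref{mt:inv} also extends the periodicity of Betti numbers in \cite[Corollary~B]{BJ} to all manifolds with small dual, and refines it to Hodge numbers.

\begin{maincor}\label{mc:hodge}
For every section $X_j$ as in Theorem~\ref{mt:inv}, the Hodge polynomial $\sum h^{a,b}(X_j)u^av^b$ is divisible by $1+uv+\dots+(uv)^{(n+k)/2-j}$.
\end{maincor}

\begin{exnonum}
The Grassmannian $X=Gr(5,2)\subset\CP^9$ has $n=6$ and $k=2$. The theorem of \cite{BJ} applies to $X_1$ and $X_2$. Theorem~\ref{mt:inv} adds $X$ and the quintic del Pezzo threefold $X_3$, on which our formula for the inverse reads
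$$h*(5\,\pt-3qh)=q^2 .$$
On the surface $X_4$ there is no integral inverse. Since $X_3$ is a hyperplane section of $X_2$ and $\tdef(X_2)=0$, the condition on the pole cannot be omitted from Theorem~\ref{mt:conv}. The same example shows that the case in Theorem~\ref{mt:sharp}(2) occurs.
\end{exnonum}

Our proof of Theorem~\ref{mt:inv} does not use the Seidel representation. The manifold $X_k$ has even dimension and defect zero. Each of its general tangent hyperplane sections contains a cone of lines of half the dimension of $X_k$. As the hyperplane varies, these cones define a primitive class on $X_k$. A self-intersection computation at the node shows that this class has intersection number $\pm1$ with the cone. The leading terms of $h^{-1}$ are obtained from it.

\subsubsection*{Organization of the paper}
In \S\ref{S:basic} and \S\ref{S:QH} we collect what we need about dual varieties and quantum cohomology. The main construction is in \S\ref{S:cones}. Theorem~\ref{mt:inv} and Corollary~\ref{mc:hodge} are proved in \S\ref{S:proofA}, Theorem~\ref{mt:conv} in \S\ref{S:proofB}, and Theorem~\ref{mt:sharp} in \S\ref{S:proofC}. A non-monotone example is worked out in \S\ref{S:example}, and \S\ref{S:disc} lists what remains open.

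\section{Basic results on dual varieties and lines}\label{S:basic}

\subsection{The defect}
Let $k=\tdef(X)$. We use the following facts, for which see \cite{Tev}.
\begin{enumerate}
\item[(D1)] Let $x\in X$ be general and let $H$ be a general hyperplane tangent at $x$. Then $H$ is a general point of $X^*$, and the singular locus of $X\cap H$ is a linear space of dimension $k$. The Hessian at $x$ of a local equation of $X\cap H$ has rank $n-k$, and its kernel is the tangent space to that linear space.
\item[(D2)] A general $X_j$ has defect $\max\{k-j,0\}$ \cite{Ein2}.
\item[(D3)] Suppose $k>0$. Then $n-k$ is even (Landman), and the lines in the linear space of (D1) have Chern number $\tau=\frac{n+k}2+1$ \cite{Ein1}. The class $\tau h-c_1^X$ is nef \cite{BFS}.
\end{enumerate}
For $k>0$ we write $n-k=2s$, so that $\tau=s+k+1$. We have $s\ge1$ unless $X$ is linear.

\subsection{Lefschetz theory}
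Let $i:\Sigma\to X$ be the inclusion (see \cite[Chapters 1--3]{Voi} for what follows). The map $i^*$ is bijective in degrees $<n-1$. The map $i_*$ is bijective on $H^a(\Sigma)$ for $a>n-1$. By hard Lefschetz, $h\cup$ is injective on $H^a(X)$ for $a<n$.

The space $V=\ker i_*\subset H^{n-1}(\Sigma)$ is spanned by the vanishing cycles. We have an orthogonal decomposition $H^*(\Sigma)=i^*H^*(X)\oplus V$, whose first summand is the space of monodromy invariants.

If $\tdef(X)=0$, a general tangent hyperplane section $D$ has a single node. Up to homotopy, and compatibly with the maps to $X$, it is obtained by attaching an $n$-cell to $\Sigma$ along a vanishing cycle. Hence
\begin{equation}\label{eq:nodal}
\dim\ker\bigl(H^a(D)\to H^a(\Sigma)\bigr)\ \text{is $0$ for $a\ne n$, and at most $1$ for $a=n$.}
\end{equation}

\subsection{Lines through a general point}
Let $x$ be a general point of a projective manifold $Y$. All lines and smooth conics in $Y$ through $x$ are free. The lines through $x$ form a smooth subscheme of $\PP(T_xY)$, whose dimension at a line $l$ is $c_1^Y(l)-2$ \cite{Kol,Hw}.

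For $p\ge1$ let $C^p_x\subset Y$ be the union of the lines through $x$ with Chern number $p+1$. It is empty or a cone of pure dimension $p$, and it lies in every hyperplane tangent to $Y$ at $x$. Its class $[C^p_Y]$ does not depend on the general point $x$. For a general hyperplane section $i:Y'\to Y$, Bertini's theorem gives
\begin{equation}\label{eq:restrict}
[C^p_{Y'}]=i^*[C^{p+1}_Y].
\end{equation}

The next observation is known; compare \cite{IR}.

\begin{lem}\label{l:irred}
If $k>0$, the lines through a general point $x\in X$ with Chern number $\tau$ form an irreducible variety $M_x(X)$ of dimension $\tau-2$. In particular they all have the same homology class $\ell$.
\end{lem}

\begin{proof}
Such lines exist by (D3). Since $2(\tau-2)\ge n-1$, any two components of $M_x(X)\subset\CP^{n-1}$ meet. But $M_x(X)$ is smooth.
\end{proof}

\section{Quantum multiplication by the hyperplane class}\label{S:QH}

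We use algebraic Gromov--Witten invariants \cite{Beh,CK}. They agree with the symplectic ones \cite{LT}, and on Fano manifolds the quantum product is defined over $\ZZ$ \cite{MS}. All sections $X_j$ of a given codimension are deformation equivalent, so we may always take them to be general.

Let $Y$ be a projective manifold of dimension $m$. We grade $QH(Y)$ by $\deg q^A=2c_1^Y(A)$. For $A\neq0$ put
$$L_A(a)=\ev_{1*}\bigl(\ev_2^*a\cap[\Mbar_{0,2}(Y,A)]^{\vir}\bigr),\qquad L_d=\sum_{h(A)=d}L_A .$$
The operator $L_A$ is self-adjoint, is induced by an algebraic correspondence, and lowers degrees by $2c_1^Y(A)-2$. By the divisor axiom,
\begin{equation}\label{eq:h*}
h*a=h\cup a+\sum_{A\ne0}h(A)\,q^AL_A(a).
\end{equation}
Lines through a general point are unobstructed. Therefore, for $h(A)=1$, the class $L_A(\pt)$ is that of the cone swept out by the lines of class $A$ through such a point. In particular
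\begin{equation}\label{eq:H0}
L_1(\pt)=\sum_p[C_Y^p],\qquad \text{the $H^0$-component of $L_A(a)$ is $a\cdot L_A(\pt)$.}
\end{equation}
The substitution $q^A\mapsto T^{h(A)}$ is a ring homomorphism from $QH(Y)$ to a ring $QH_T(Y)=H^*(Y)\otimes\QQ((T))$.

Now suppose that $\tau_Yh-c_1^Y$ is nef for an integer $\tau_Y\ge1$. Define the \emph{weight} of a term $\gamma q^A$ to be $\tau_Yh(A)-c_1^Y(A)$. The quantum product of two cohomology classes has only terms of weight $\ge0$. Keeping the terms of weight zero therefore gives an associative product $*_0$.

\begin{lem}\label{l:weight}
Let $\alpha$ be a homogeneous finite sum of integral terms of weight zero such that $h*_0\alpha=\pm q^B$. Then $h$ is invertible in $QH(Y)$. The weight zero part of $h^{-1}$ is $\pm q^{-B}\alpha$, and $h^{-1}$ has a pole of order at most $(m+1)/\tau_Y$. If the quantum product is defined over $\ZZ$, then $h^{-1}$ is integral.
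\end{lem}

\begin{proof}
We have $h*\alpha=\pm q^B(1-u)$, where $u$ has degree $0$ and all its terms have weight $\ge1$. A term $\gamma q^A$ of $u^{*r}$ has weight $\ge r$ and satisfies $c_1^Y(A)=-\frac12\deg\gamma\ge-m$. Hence $\tau_Yh(A)\ge r-m$. So $\sum_{r\ge0}u^{*r}$ converges, and
$$h^{-1}=\pm q^{-B}\alpha*\sum_{r\ge0}u^{*r}.$$
This element has degree $-2$. Each of its terms $\gamma q^A$ has weight $\ge0$, so $\tau_Yh(A)\ge c_1^Y(A)\ge-m-1$.
\end{proof}

\section{From cones of lines to primitive classes}\label{S:cones}

\begin{dfn}\label{d:border}
A projective manifold $Y$ of dimension $2s\ge2$ and defect zero is \emph{borderline} if the maximal Chern number of a line through a general point $x$ is $s+1$, and all lines through $x$ attaining it have the same class $\ell$.
\end{dfn}

For such $Y$, let $M\subset\PP(T_xY)$ be the smooth $(s-1)$-dimensional variety of these lines, and let $C=C^s_x$ be the cone they sweep out. A general hyperplane section tangent at $x$ has a node there and contains $C$. Its projectivized tangent cone is a smooth quadric $Q\subset\PP(T_xY)$ of dimension $2s-2$, which contains $M$.

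Let $\Pi,\Pi'$ be the two classes of maximal linear subspaces of $Q$. (For $s=1$ they are the two points of $Q$.) Write
$$[M]=a\Pi+b\Pi',\qquad\delta(Y)=|a-b| .$$
The pairs consisting of a point and a tangent hyperplane form an irreducible variety, so $\delta(Y)$ does not depend on the general choices made.

\begin{prop}\label{p:delta}
If $X$ is non-linear and $\tdef(X)=k>0$, then a general $X_k$ is borderline and $\delta(X_k)=1$.
\end{prop}

\begin{proof}
By (D2) we may replace $X$ by $X_{k-1}$ and assume that $k=1$. Choose a general point $x\in X$, a general tangent hyperplane $H$ at $x$, and a general hyperplane section $Y\ni x$. Every hyperplane of the span of $Y$ that is tangent to $Y$ at $x$ is the trace of one tangent to $X$. So $x$ and the trace of $H$ are general choices for $Y$ too.

The Hessian of $X\cap H$ at $x$ defines a quadric cone in $\PP(T_xX)$ containing $M_x(X)$. By (D1) its vertex is a single point $v$, and by (D3) we have $v\in M_x(X)$. Intersecting the cone and $M_x(X)$ with the hyperplane $\PP(T_xY)\not\ni v$ gives $Q$ and $M$.

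Let $\widetilde M$ be the blow-up of the smooth $s$-dimensional variety $M_x(X)$ at $v$. Projection from $v$ gives a morphism $\pi:\widetilde M\to Q$. It restricts to the inclusion on the divisor $M$, and it maps the exceptional divisor $E\cong\CP^{s-1}$ isomorphically onto a linear subspace of $Q$. If $\eta$ is the hyperplane class of $Q$, then $\pi^*\eta=[M]-[E]$. Pushing forward, we get
$$[M]=\eta\cap\pi_*[\widetilde M]+\pi_*[E]\quad\text{in }H_{2s-2}(Q).$$
The first summand is a multiple of $\eta^{s-1}=\Pi+\Pi'$ (it is zero if $s=1$). The second is $\Pi$ or $\Pi'$. Hence $|a-b|=1$.

It follows that $M$ is a single point if $s=1$. If $s\ge2$, then $M$ is irreducible by Lemma~\ref{l:irred} and Bertini's theorem. So in both cases its lines have the same class in $Y$. The remaining conditions of Definition~\ref{d:border} follow from (D2) and (D3).
\end{proof}

\begin{prop}\label{p:beta}
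Let $Y$ be borderline, $\delta=\delta(Y)$ and $d=\deg Y^*$. There are integral classes $\beta\in H^{2s}(Y)$ and $\beta'\in H^{2s-2}(Y)$ such that $\beta$ vanishes on smooth hyperplane sections and
$$h\cup\beta=0,\qquad \beta\cdot[C]=(-1)^s\delta^2,\qquad d\,[C]=\beta+h\cup\beta'.$$
\end{prop}

\begin{proof}
\emph{Step 1. The classes.} Let $\mathcal H=\{(y,H)\mid y\in H\}\subset Y\times(\CP^N)^*$. This is a projective bundle over $Y$. For general $H\in Y^*$ let $x(H)$ be the node of $Y\cap H$, and let $\Gamma\subset\mathcal H$ be the closure of the union of the sets $C^s_{x(H)}\times\{H\}$. It has pure codimension $s$.

Let $t$ be the hyperplane class of $(\CP^N)^*$. By the projective bundle formula,
$$[\Gamma]=\beta+\beta't+\beta''t^2+\cdots$$
with integral classes $\beta,\beta',\dots$ pulled back from $Y$. The fiber of $\mathcal H$ over a hyperplane $H\notin Y^*$ misses $\Gamma$, and $t$ vanishes on it. So $\beta$ vanishes on $Y\cap H$, and therefore $h\cup\beta=0$.

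Let $\widetilde Y\subset\mathcal H$ be the total space of a general pencil. It is the blow-up of $Y$ along the base locus. It has $d$ nodal fibers, and their nodes are off the base locus. Let $C_1,\dots,C_d$ be the cones in these fibers. By generic transversality,
\begin{equation}\label{eq:pencil}
\beta+\beta't=[C_1]+\dots+[C_d]\quad\text{in }H^{2s}(\widetilde Y).
\end{equation}
Pushing forward to $Y$ gives $\beta+h\cup\beta'=d[C]$. Next we intersect \eqref{eq:pencil} with $C_1$. The $C_i$ are disjoint and $t$ vanishes on $C_1$, so
$$\beta\cdot[C]=[C_1]^2,$$
where the self-intersection is taken in $\widetilde Y$.

\emph{Step 2. The self-intersection.} Let $\sigma:\widehat Y\to\widetilde Y$ be the blow-up of the vertex of $C_1$, with exceptional divisor $E\cong\CP^{2s-1}$. Let $\widehat D$ and $\widehat C$ be the proper transforms of the nodal fiber and of $C_1$. Then $\widehat D$ is smooth, $\widehat D\cap E=Q$ and $\widehat C\cap E=M$, and both intersections are transverse.

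A linear subspace $P\cong\CP^s$ of $E$ satisfies $[P]^2=-1$ and $[\widehat C]\cdot[P]=\deg M=a+b$. Thus $[\widehat C]=\sigma^*[C_1]-(a+b)[P]$, and
$$[\widehat C]^2=[C_1]^2-(a+b)^2 .$$

On the other hand $\widehat D+2E$ is a fiber of the pencil, so the normal bundle of $\widehat D$ is $\mathcal O(-2Q)$. Let $c\in H^{2s-2}(\widehat D)$ be the class of $\widehat C$. Then
$$[\widehat C]^2=-2\int_{\widehat D}c^2\cup[Q]=-2\,([M]\cdot[M])_Q .$$
The classes $\Pi+\Pi'$ and $\Pi-\Pi'$ are orthogonal, with squares $2$ and $2(-1)^{s-1}$. Hence $2([M]\cdot[M])_Q=(a+b)^2+(-1)^{s-1}(a-b)^2$. Comparing the two expressions for $[\widehat C]^2$ gives $[C_1]^2=(-1)^s(a-b)^2$.
\end{proof}

For the second part of Theorem~\ref{mt:inv} we also need to count conics. The argument uses an elementary case of the divisor relations of \cite{LP}.

\begin{lem}\label{l:conics}
Let $Y$ be borderline with $s\ge2$, and let $Y'$ be a smooth hyperplane section. Let $A\in H_2(Y')=H_2(Y)$ satisfy $h(A)=2$ and $c_1^{Y'}(A)=2s$. Then $2L_A(\pt)\in H^0(Y')$ equals the intersection number $[C]^2$ in $Y$ if $A=2\ell$, and is zero otherwise.
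\end{lem}

\begin{proof}
Choose general points $x,y\in Y$, and take $Y'$ general through them. Let $B\subset\Mbar_{0,2}(Y,A)$ be the fiber of the evaluation map over $(x,y)$.

Since $Y$ is not linear, it does not contain the line $\overline{xy}$. So every map in $B$ is an embedding, onto either a smooth conic or a pair of distinct lines $l_x\ni x$, $l_y\ni y$. All components are free, so these maps are unobstructed. By generic smoothness $B$ is a smooth projective curve (possibly empty or disconnected), transverse to the locus of line pairs. The same argument in $Y'$ shows that $L_A(\pt)$ is the number of members of $B$ contained in $Y'$.

Let $\nu$ be the number of line pairs in $B$. For such a pair $c_1^Y(l_x)+c_1^Y(l_y)=2s+2$, so both lines have Chern number $s+1$ and class $\ell$. Thus $\nu=0$ unless $A=2\ell$. If $A=2\ell$, the pairs correspond to the points of the transverse intersection $C^s_x\cap C^s_y$, and $\nu=[C]^2$.

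Let $\pi:S\to B$ be the universal curve and $f:S\to Y$ the universal map. The surface $S$ is smooth and has disjoint sections $\sigma_x,\sigma_y$ contracted by $f$. The line bundle $f^*\mathcal O(1)(-\sigma_x-\sigma_y)$ has degree zero on all components of all fibers, so it equals $\pi^*\mathcal N$ for a line bundle $\mathcal N$ on $B$. Restricting to the sections gives $\deg\mathcal N=-\sigma_x^2=-\sigma_y^2$.

The divisor $\sigma_x-\sigma_y+\sum l_x$, with the sum taken over the line pairs, also has degree zero on all components of fibers. So it has the same degree on $\sigma_x$ and $\sigma_y$, that is, $\sigma_x^2+\nu=-\sigma_y^2$. Hence $2\deg\mathcal N=\nu$.

Finally, the linear forms vanishing at $x$ and $y$ give sections that generate $\mathcal N$. The general one has $\deg\mathcal N$ distinct zeros, and these are the members of $B$ contained in $Y'$.
\end{proof}

\section{Proofs of Theorem~\ref{mt:inv} and Corollary~\ref{mc:hodge}}\label{S:proofA}

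Put $\tau_j=\tau-j=s+k+1-j$. By adjunction and (D3), the class $\tau_jh-c_1^{X_j}$ is nef. We use the corresponding weights on $X_j$. Let $Y=X_k$, and let $\beta,\beta',d$ be as in Proposition~\ref{p:beta}. By Proposition~\ref{p:delta} we have $\delta=1$.

\begin{proof}[Proof of Theorem~\ref{mt:inv}(1)]
Let $\iota:Y\to X_j$ be the inclusion, and put
$$\alpha=(-1)^s\iota_*\beta\in H^{2\tau_j-2}(X_j).$$
Then $h\cup\alpha=0$. By \eqref{eq:restrict},
$$\alpha\cdot[C_{X_j}^{\tau_j-1}]=(-1)^s\beta\cdot[C]=1 .$$

Let $A$ be a class of weight zero. If $h(A)\ge2$, then $L_A(\alpha)$ has negative degree and vanishes. If $h(A)=1$, then $L_A(\alpha)$ lies in $H^0$ and equals $\alpha\cdot L_A(\pt)$ by \eqref{eq:H0}. All lines with Chern number $\tau_j$ through a general point have class $\ell$, by Lemma~\ref{l:irred} for $j<k$ and by Proposition~\ref{p:delta} for $j=k$. So this number is $1$ for $A=\ell$ and $0$ otherwise. Therefore
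$$h*_0\alpha=q^\ell .$$
Lemma~\ref{l:weight} now applies. Since $\dim X_j+1<2\tau_j$, the pole is simple.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mt:inv}(2)]
Here $s\ge2$, and $i:X_{k+1}\to Y$ is a hyperplane section of dimension $2s-1$ with $\tau_{k+1}=s$. For degree reasons, only classes with $h(A)\le2$ contribute to $h*_0\pt$, and only classes with $h(A)=1$ contribute to $h*_0i^*\beta'$. Using \eqref{eq:restrict}, \eqref{eq:h*}, \eqref{eq:H0} and Lemma~\ref{l:conics}, we obtain
\begin{align*}
h*_0\pt&=q^\ell\,i^*[C]+q^{2\ell}\,[C]^2,\\
h*_0i^*\beta'&=i^*(h\cup\beta')+q^\ell\,(h\cup\beta')\cdot[C].
\end{align*}
Now $h\cup\beta'=d[C]-\beta$ and $i^*\beta=0$. So the second line equals
$$d\,i^*[C]+q^\ell\bigl(d\,[C]^2-\beta\cdot[C]\bigr).$$
It follows that
\begin{equation}\label{eq:double}
h*_0\bigl(d\,\pt-q^\ell\,i^*\beta'\bigr)=(-1)^s\delta^2\,q^{2\ell}.
\end{equation}
As $\delta=1$, Lemma~\ref{l:weight} shows that $h$ is invertible with a pole of order at most two. The inverse contains the term $\pm d\,\pt\,q^{-2\ell}$, so the order is exactly two.
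\end{proof}

The integrality statement is contained in Lemma~\ref{l:weight}. If $b_2(X)=1$, then $c_1^{X_j}=\tau_jh$. So $X_j$ is Fano, and its quantum product is defined over $\ZZ$.

\begin{proof}[Proof of Corollary~\ref{mc:hodge}]
We have just seen that $h$ is invertible for $*_0$. Substitute $q^A\mapsto T^{h(A)}$, and give $T$ the bidegree $(\tau_j,\tau_j)$. Since the $L_A$ are algebraic correspondences, $h*_0$ is an automorphism of $H^*(X_j;\mathbb C)[T^{\pm1}]$ of bidegree $(1,1)$. So the Hodge polynomial $e(u,v)$ satisfies $(1-uv)\,e\equiv0$ modulo $1-(uv)^{\tau_j}$. This is the assertion.
\end{proof}

\section{Proof of Theorem~\ref{mt:conv}}\label{S:proofB}

We allow a scalar shift of $h$, which will be needed in \S\ref{S:proofC}.

\begin{lem}\label{l:simple}
Let $\dim Y=m\ge1$ and $w\in\QQ$. Suppose that $h+wT$ has an inverse with a simple pole in $QH_T(Y)$. Then there are $p\ge m/2$ and $\alpha\in H^{2p}(Y)$ with $h\cup\alpha=0$ and $\alpha\cdot[C^p_Y]\ne0$.
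\end{lem}

\begin{proof}
Write the inverse as $T^{-1}\alpha_{0}+\alpha_1+\cdots$. By \eqref{eq:h*},
$$h\cup\alpha_0=0,\qquad h\cup\alpha_1+L_1(\alpha_0)+w\alpha_0=1 .$$
By hard Lefschetz, $\alpha_0$ has no components of degree $<m$. The $H^0$-component of the second equation therefore reads $\sum_p\alpha_0\cdot[C_Y^p]=1$. Take for $\alpha$ a suitable homogeneous component of $\alpha_0$.
\end{proof}

\begin{lem}\label{l:vanish}
Suppose that $\tdef(X)=0$. If $\beta\in H^{2p}(X)$, $2p>n$ and $h\cup\beta=0$, then $\beta\cdot[C^p_X]=0$.
\end{lem}

\begin{proof}
We have $i_*i^*\beta=0$, and $i_*$ is injective in this degree, so $i^*\beta=0$. By \eqref{eq:nodal}, $\beta$ vanishes on a general tangent hyperplane section. Such a section contains the cone $C^p_x$ with vertex at its node.
\end{proof}

\begin{prop}\label{p:conv}
If $h+wT$ has an inverse with a simple pole in $QH_T(\Sigma)$ for some $w\in\QQ$, then $\tdef(X)>0$.
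\end{prop}

\begin{proof}
Take $\alpha\in H^{2p}(\Sigma)$ as in Lemma~\ref{l:simple}, and put $\beta=i_*\alpha$. Then $\deg\beta=2p+2>n$ and $h\cup\beta=0$. By \eqref{eq:restrict},
$$\beta\cdot[C_X^{p+1}]=\alpha\cdot[C^p_\Sigma]\neq0 .$$
By Lemma~\ref{l:vanish} the defect is not zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mt:conv}]
An inverse with a simple pole in $QH(\Sigma)$ specializes to one in $QH_T(\Sigma)$, so one direction is Proposition~\ref{p:conv}. The other is Theorem~\ref{mt:inv}(1) when $X$ is non-linear. When $X$ is linear it follows from the relation $h^{*n}=q^\ell$ in $QH(\CP^{n-1})$.
\end{proof}

The following consequence should be compared with \cite[\S8]{BJ}, where it is assumed that $b_2(\Sigma)=1$.

\begin{cor}\label{c:symp}
If smooth hyperplane sections of $X$ and $X'$ are symplectomorphic for the induced Fubini--Study forms, then $\tdef(X)=\tdef(X')$.
\end{cor}

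\begin{proof}
A symplectomorphism preserves $h$, $c_1$ and the operators $L_A$. By Theorem~\ref{mt:conv} it preserves the property of having positive defect. If the defect $k$ is positive, then by (D3) the number $\frac{n+k}2$ is the largest value of $c_1^\Sigma(A)$ among the classes with $h(A)=1$ and $L_A(\pt)\ne0$.
\end{proof}

\section{Proof of Theorem~\ref{mt:sharp}}\label{S:proofC}

\subsection{Passing from a hyperplane section to the ambient manifold}
In this subsection $Z$ is a projective manifold of dimension $m\ge3$ with $c_1^Z=\rho h$ for an integer $\rho\ge2$. Let $i:Y\to Z$ be a smooth hyperplane section and $V=\ker i_*$. Let $w$ be the number of lines through a general point of $Z$ if $\rho=2$, and put $w=0$ if $\rho>2$. Set
$$g=h+wT\in QH_T(Y).$$
Our goal is the following.

\begin{prop}\label{p:up}
If $g$ is invertible in $QH_T(Y)$, then $h$ has an inverse with a simple pole in $QH_T(Z)$.
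\end{prop}

We need three lemmas. For fourfolds $Y$, the computation with lines in the first one appears in \cite[Proposition~3.1]{Fay}.

\begin{lem}\label{l:V}
We have $g*v=0$ for all $v\in V$.
\end{lem}

\begin{proof}
First, $h\cup v=i^*i_*v=0$. The operators $L_d^Y$ commute with monodromy. Monodromy is trivial outside the middle degree, and $V$ has no non-zero invariant linear form. So $L^Y_d(v)=0$ unless $L^Y_d$ preserves degrees, which happens only for $\rho=2$ and $d=1$. It remains to show that for $\rho=2$
\begin{equation}\label{eq:lines}
i^*\circ L_1^Z\circ i_*=L_1^Y+w\cdot\mathrm{id}.
\end{equation}

Let $\Delta\cong\Mbar_{0,1}(Z,1)$ be the divisor in $\Mbar_{0,2}(Z,1)$ on which the two marked points coincide. The rank two bundle $\mathcal E$ of linear forms on the lines fits into an exact sequence
$$0\to\ev_2^*\mathcal O(1)(-\Delta)\to\mathcal E\to\ev_1^*\mathcal O(1)\to0 .$$
The equation $f$ of $Y$ gives a section of $\mathcal E$. Its localized Euler class takes the virtual class of $\Mbar_{0,2}(Z,1)$ to that of $\Mbar_{0,2}(Y,1)$ \cite{KKP}. On $\ev_1^{-1}(Y)$ this section lies in the subbundle, and its product with the equation of $\Delta$ is $\ev_2^*f$. By additivity of intersection with pseudo-divisors,
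$$(i\times i)^![\Mbar_{0,2}(Z,1)]^{\vir}=[\Mbar_{0,2}(Y,1)]^{\vir}+i^![\Delta]^{\vir}.$$
Since $\ev_*[\Delta]^{\vir}=w[Z]$, pushing forward to $Y\times Y$ gives \eqref{eq:lines}.
\end{proof}

\begin{lem}\label{l:prim}
If $\tdef(Z)=0$ and $V=0$, then the primitive part of $H^m(Z)$ has dimension at most one.
\end{lem}

\begin{proof}
A primitive class $\beta\in H^m(Z)$ vanishes on $Y$, because $i_*$ is injective. By \eqref{eq:nodal} it is enough to prove that $\beta=0$ if $\beta$ vanishes on a general nodal section.

The general nodal sections form a topologically locally trivial family over a connected base. So such a $\beta$ vanishes on all singular fibers $D_1,\dots,D_d$ of a general pencil. Let $W$ be the complement of a smooth fiber $Y'$ in the total space of the pencil. Up to homotopy, $W$ is obtained from a smooth fiber by attaching one $m$-cell for each $D_a$. The attaching spheres are rationally null-homologous, since $V=0$. So $H_m(W;\QQ)$ is spanned by the images of the $H_m(D_a;\QQ)$.

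Thus $\beta$ vanishes on $W$, and hence on $Z\setminus Y'\subset W$. It therefore lies in the image of $H^{m-2}(Y')$, which is $h\cup H^{m-2}(Z)$. Being primitive, it is zero.
\end{proof}

Write $H(Z)$ and $H(Y)$ for the even parts of cohomology. For degree reasons, $H(Z)[T]$ and $H(Y)[T]$ are closed under the quantum products. They are graded, with $\deg T=2\rho$ and $\deg T=2\rho-2$ respectively.

The next lemma is a version of the quantum Lefschetz principle of Galkin and Iritani, stated in \cite[Proposition~1.10]{GLLX}. We derive it from \cite{CG}, because we need the case $\rho=2$ and control of multiplicities.

\begin{lem}\label{l:QL}
There is a degree preserving $\QQ$-linear map $\Phi:H(Z)[T]\to H(Y)[T]$ such that $\Phi(a)\equiv i^*a \pmod T$ for $a\in H(Z)$, and
$$\Phi(h*x)=g*\Phi(x),\qquad\Phi(Tx)=T\,g*\Phi(x).$$
\end{lem}

\begin{proof}
Let $J_Z(t,z)=z+t+O(z^{-1})$ be the big $J$-function of $Z$, with $\deg z=2$. Put $S_Z(a)=\partial_aJ_Z(0,z)$ for $a\in H(Z)$, and extend $S_Z$ linearly over $\QQ[z,T]$. It is injective. With $\mathcal D=h\cup{}+zT\partial_T$, the quantum differential equation \cite[Chapter~10]{CK} reads
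$$\mathcal D\,S_Z(x)=S_Z(h*x+zT\partial_Tx).$$
The same holds for $Y$. Define
$$\mathcal K\Bigl(\sum_dT^df_d\Bigr)=\sum_dT^d\,i^*f_d\cup\prod_{c=1}^d(h+cz).$$
Directly from the definition,
\begin{equation}\label{eq:K}
\mathcal K\mathcal D=\mathcal D\mathcal K,\qquad\mathcal K(Tf)=\mathcal D(T\,\mathcal Kf).
\end{equation}

The quantum Lefschetz theorem \cite{CG,KKP,Coa} says that the family $I(t,z)=\mathcal KJ_Z(t,z)$ lies on the Givental cone of $Y$, after $z\mapsto-z$. We use two properties of this cone \cite{CG}. A point of it of the form $z+t'+O(z^{-1})$ equals $J_Y(t',z)$. The tangent space at that point is spanned over $\QQ[z][[T]]$ by the derivatives $\partial_aJ_Y(t',z)$.

The coefficient of $T^d$ in $I(0,z)$ is homogeneous of degree $2-2d(\rho-1)$. For $d\ge1$ this is negative unless $\rho=2$ and $d=1$, in which case the coefficient is $w+O(z^{-1})$. Hence $I(0,z)=J_Y(wT,z)$. By the string equation and homogeneity, $\mathcal KS_Z(a)=\partial_aI(0,z)$ therefore belongs to
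$$\mathcal R=e^{wT/z}S_Y\bigl(H(Y)[z,T]\bigr).$$

The module $\mathcal R$ is preserved by $\mathcal D$, which corresponds to the operator $g*{}+zT\partial_T$ on $H(Y)[z,T]$. By \eqref{eq:K} and induction on the power of $T$, we get $\mathcal KS_Z(x)\in\mathcal R$ for all $x\in H(Z)[z,T]$. Define the $\QQ[z]$-linear map $\Psi$ by $\mathcal KS_Z=e^{wT/z}S_Y\Psi$. Then $\Psi(a)\equiv i^*a \pmod T$, and \eqref{eq:K} gives
\begin{align*}
\Psi(h*x+zT\partial_Tx)&=(g*{}+zT\partial_T)\Psi(x),\\
\Psi(Tx)&=(g*{}+zT\partial_T)\bigl(T\Psi(x)\bigr).
\end{align*}
Take for $\Phi$ the reduction of $\Psi$ modulo $z$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:up}]
If $\tdef(Z)>0$, the conclusion follows from Theorem~\ref{mt:inv}, or is clear when $Z$ is linear. So assume that $\tdef(Z)=0$. Put
\begin{gather*}
b_Z=\dim H(Z),\qquad\kappa_Z=\dim\ker\bigl(h\cup:H(Z)\to H(Z)\bigr),\\
r_Z=\deg_T\det(1-h*)=\dim_\QQ\,H(Z)[T]/(1-h*)H(Z)[T].
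\end{gather*}
The polynomial $\det(\lambda-h*)$ is homogeneous of weight $b_Z$, where $\lambda$ has weight $1$ and $T$ has weight $\rho$. Hence $\rho\,r_Z\le b_Z$, with equality exactly when $h$ is invertible. In that case $\det(h*)$ is a non-zero multiple of $T^{r_Z}$. The Smith normal form of $h*$ over $\QQ[[T]]$ then shows that $r_Z\ge\kappa_Z$, with equality exactly when $h^{-1}$ has a simple pole.

Define $b_Y,\kappa_Y,r_Y$ in the same way, using $g*$ in place of $h*$. The same statements hold with $\rho-1$ in place of $\rho$. Since $g$ is invertible, $b_Y=(\rho-1)r_Y$. By Proposition~\ref{p:conv} its inverse does not have a simple pole, so $r_Y\ge\kappa_Y+1$.

By Lemma~\ref{l:V} we have $V=0$. So $i^*$ is onto and $i_*$ is injective, which gives $b_Z=b_Y+\kappa_Z$. The number $\kappa_Z$ is the total dimension of the even primitive cohomology of $Z$, and likewise for $Y$. The primitive cohomologies of $Z$ and $Y$ agree in degrees $<m$. So $\kappa_Z\le\kappa_Y+1$ by Lemma~\ref{l:prim}.

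Since $i^*$ is onto, the graded Nakayama lemma shows that $\Phi(H(Z))$ generates $H(Y)[T]$ over $\QQ[T]$. By Lemma~\ref{l:QL}, $\Phi$ induces a $\QQ[T]$-linear map from the cokernel of $1-h*$ to the cokernel of $1-g*$. This map is therefore onto, and $r_Y\le r_Z$.

Altogether $\kappa_Z\le r_Y\le r_Z$, and
$$b_Z=(\rho-1)r_Y+\kappa_Z\le\rho\,r_Z\le b_Z .$$
So $\rho\,r_Z=b_Z$ and $r_Z=\kappa_Z$, which is the assertion.
\end{proof}

\subsection{End of the proof}
Suppose first that $2\le j\le k+1$. Then $k>0$ and $c_1^X=\tau h$. If $s=1$, then $\tau=n$ and $X$ is a quadric \cite{KO}, which has defect zero. So $s\ge2$, and Theorem~\ref{mt:inv} provides an integral inverse.

Conversely, suppose that $1\le j\le n-1$ and that $h$ has an integral inverse on $Y=X_j$. On a curve this happens only for a line. Since $X$ is non-linear, $Z=X_{j-1}$ therefore has dimension at least $3$. So $b_2(Z)=1$ and $c_1^Z=\rho h$ with $\rho\in\QQ$.

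If $\rho\le1$, all terms of \eqref{eq:h*} raise the cohomological degree on $Y$, and $h$ is nilpotent. So $\rho>1$ and $Y$ is Fano. Its quantum product is then defined over $\ZZ$, so $h$ is not divisible in $H^2(Z;\ZZ)$. Hence $\rho$ is an integer $\ge2$.

We claim that $g$ is invertible. Otherwise $\rho=2$, and $-w$ is an eigenvalue of $h*$ at $T=1$. This operator is an automorphism of the lattice of integral classes, so $w=1$. We exclude this by a standard argument (compare \cite{Hw}).

If $w=1$, there are a $\CP^1$-bundle $\pi:U\to F$ over a projective manifold and a birational morphism $e:U\to Z$ mapping the fibers to lines. The ramification divisor $K_U-e^*K_Z$ has degree zero on the fibers, so it misses a general fiber $f$. By Zariski's main theorem $e^{-1}(e(f))=f$. Let $G\subset F$ be a general very ample divisor. Then $e(\pi^{-1}G)$ is a non-zero effective divisor disjoint from the line $e(f)$. This contradicts $b_2(Z)=1$ and proves the claim.

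By Proposition~\ref{p:up}, $h$ has an inverse with a simple pole in $QH_T(X_{j-1})$. If $j\ge2$, Proposition~\ref{p:conv} gives $\tdef(X_{j-2})>0$. By (D2) this means that $j\le k+1$, which proves (1).

If $j=1$ and $k=0$, Lemma~\ref{l:simple} gives $p\ge n/2$ and a class killed by $h\cup$ that pairs non-trivially with $[C^p_X]$. Lemma~\ref{l:vanish} forces $2p=n$. Thus $X$ contains lines with Chern number $\frac n2+1$, which proves (2). \qed

\begin{rem}\label{r:border}
Let $b_2(X)=1$, $\tdef(X)=0$, $n=2s\ge4$ and $c_1^X=(s+1)h$. By Mori's theorem $X$ is covered by lines, so it is borderline. The derivation of \eqref{eq:double} applies to $\Sigma\subset X$, and here $*_0=*$. So $h$ is invertible in $QH(\Sigma)$ if and only if $\delta(X)\ne0$, and the inverse is integral if $\delta(X)=1$. For example, on a cubic fourfold $M$ is a curve of type $(3,3)$ on $Q$, so $\delta=0$.
\end{rem}

\section{A non-monotone example}\label{S:example}

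Let $X=\CP^4\times\CP^3$ in the Segre embedding, which has defect $k=1$ \cite{Tev}. We show that $h$ has an integral inverse on the fourfold $Y=X_3$, although $3>k+1$. Thus Theorem~\ref{mt:sharp}(1) fails without the assumption on $b_2$.

Let $x,y$ be the hyperplane classes of the factors, and let $q_1,q_2$ be the corresponding Novikov variables. Then $h=x+y$ and $c_1^Y=2x+y$, so $Y$ is Fano. By Givental's mirror theorem \cite{Giv}, the small $J$-function of $Y$ is, up to the standard prefactor,
$$e^{-q_2/z}\sum_{a,b\ge0}q_1^aq_2^b\,\frac{\prod_{c=1}^{a+b}(h+cz)^3}{\prod_{c=1}^a(x+cz)^5\prod_{c=1}^b(y+cz)^4}.$$
The recursions in $a$ and $b$ satisfied by the coefficients give the following relations in $QH(Y)$ \cite[\S10.3]{CK}:
$$x^{*5}=q_1(h+q_2)^{*3},\qquad(y+q_2)^{*4}=q_2(h+q_2)^{*3}.$$

Let $\Lambda$ be the Novikov ring with integer coefficients. Let $\mathcal A$ be the quotient of the even integral quantum cohomology ring by the ideal generated by $h$. In $\mathcal A$ the element $\xi=x/q_2$ satisfies
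$$(1-\xi)^4=1,\qquad1-\epsilon\,\xi^5=0,\qquad\text{where }\epsilon=q_2^2/q_1 .$$
The monomial $\epsilon$ has positive $h$-degree. So $1-\epsilon\xi^5$ is a unit in $\Lambda[\xi]/((1-\xi)^4-1)$, by the geometric series. Hence $\mathcal A=0$, which means that $h$ has an integral inverse.

\section{Discussion and questions}\label{S:disc}

For $b_2(X)>1$ and $j\ge k+2$ we have not determined when $h$ is invertible on $X_j$. Theorem~\ref{mt:conv} shows that the inverse cannot have a simple pole, and \S\ref{S:example} shows that it may nevertheless exist over $\ZZ$.

Our integrality statement presupposes a quantum product defined over $\ZZ$. On an arbitrary manifold with small dual we obtain integrality only for the weight zero part of $h^{-1}$.

Finally, Biran and Jerby realize $h$ as a Seidel element on $X_1,\dots,X_k$ in the monotone case. Our inverses on $X$ and on $X_{k+1}$ do not come with a Hamiltonian loop. Is $h$ a Seidel element on these manifolds? The first cases to decide are $Gr(5,2)$ and the quintic del Pezzo threefold.

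\end{document}
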